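\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Int}{\operatorname{int}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exthm}[thm]{Example-Theorem}

\begin{document}

\title{On the monotonicity of plurigenera for varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the plurigenera of a smooth projective variety $X$ of general type increase strictly from an index that depends only on $n=\dim X$. More precisely, $P_{m+1}(X)-P_m(X)\geq c\,\vol(X)\,m^{n-1}$ for all $m\geq m_0$, where $c>0$ and $m_0$ depend only on $n$. Examples show that $m_0$ must grow with $n$, and that monotonicity fails for varieties not of general type and for klt pairs.
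\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are complex.

The \emph{plurigenera} $P_m(X)=h^0(X,mK_X)$ are among the oldest birational invariants of a smooth projective variety $X$. If $X$ is of general type and has dimension $n$, they grow like $\vol(X)m^n/n!$, where $\vol(X)$ is the canonical volume. Their first values can nevertheless be very irregular.

Hacon--M\textsuperscript{c}Kernan, Takayama and Tsuji showed that one kind of irregularity stops at an index depending only on $n$: from there on $P_m(X)>0$, and $|mK_X|$ is even birational \cite{HM06,Tak06,Tsu06}. One may ask the same about the differences of consecutive plurigenera.

\begin{ques}\label{ques: main}
Is there an integer $m_0$, depending only on $n$, such that $P_{m+1}(X)>P_m(X)$ for every smooth projective $n$-fold $X$ of general type and every $m\geq m_0$?
\end{ques}

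We do not know a printed source for this question, but several cases follow from earlier work. If $P_1(X)>0$, multiplication by a canonical form gives $P_{m+1}\geq P_m$. In general, effective birationality only gives $P_{m+k}\geq P_m$ for large $k$. For a single $X$, the plurigenera increase eventually, by Riemann--Roch on the canonical model \cite{BCHM10}; the threshold obtained this way depends on the singularities of that model. For $n\leq 2$ the answer is classical. For $n=3$ it follows from Reid's plurigenus formula \cite{Rei87} and the bound on $\chi(\Oo_X)/\vol(X)$ of Chen--Hacon \cite{CH09}. Reid's formula rests on the classification of terminal threefold singularities. To our knowledge, the question was open in every dimension $n\geq 4$.

Our main result answers it in all dimensions, with the correct order of growth.

\begin{thm}\label{thm: main}
For every positive integer $n$ there exist a positive integer $m_0$ and a real number $c>0$ with the following property. If $X$ is a smooth projective variety of general type of dimension $n$, then
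$$P_{m+1}(X)-P_m(X)\geq c\,\vol(X)\,m^{n-1}\qquad\text{for every }m\geq m_0.$$
In particular, $P_{m_0}(X)<P_{m_0+1}(X)<P_{m_0+2}(X)<\cdots$.
\end{thm}

No bound on the volume or on the Cartier index of the canonical model is assumed. The proof is by contradiction and gives no explicit values of $m_0$ and $c$. The following examples, which come from known constructions, show that the hypotheses are needed.

\begin{exthm}\label{exthm: sharp}\leavevmode
\begin{enumerate}
\item For every $k\geq 3$ there is a smooth projective variety $X$ of general type of dimension $3k-1$ with $P_{k+1}(X)=2k-1$ and $P_{k+2}(X)=0$.
\item In every dimension $n\geq 2$ there is a smooth projective variety $X$ of Kodaira dimension one with $P_{m+1}(X)<P_m(X)$ for every even $m\geq 2$.
\item The same inequalities hold for the numbers $h^0(\lfloor m(K_X+B)\rfloor)$ of a one-dimensional klt pair $(X,B)$ with $K_X+B$ ample and $2B$ integral.
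\end{enumerate}
\end{exthm}

We outline the proof. Given a sequence of counterexamples, we fibre the varieties so that the fibres have bounded degree and $K_X$ is very positive in all directions normal to them. We then sort pluricanonical forms by their leading terms along a fibre. If the fibres have positive dimension, the required gain comes from Riemann--Roch estimates on a bounded model of the fibre. If the fibres are points, we replace the pullback of $mK$ from the canonical model by a nef integral divisor $M$ lying below it, a device also used for surfaces in \cite{LX22}. Failure of the theorem then determines the Hilbert polynomial of an adjoint divisor with respect to $M$ up to a small error, and its second coefficient is too large for a variety of general type.

The construction of the fibration uses the differentiation lemma of Ein--K\"uchle--Lazarsfeld \cite{EKL95} and a relative form of the successive minima of Ambro--Ito \cite{AI20}. Fibrations arising from covering families of small degree appear earlier in \cite{McK02,HK03,CJ17}.

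\section{Preliminaries}
We follow \cite{Laz04} for positivity, multiplier ideals and vanishing theorems. For a $\Qq$-divisor $L$, the set of effective $\Qq$-divisors that are $\Qq$-linearly equivalent to $L$ is denoted by $|L|_\Qq$. We write $L\preceq L'$ if $L'-L$ is pseudo-effective, and we put $\one=(1,\dots,1)$.

\begin{thm}[\cite{HM06,Tak06,Tsu06}]\label{thm: eb}
There is a positive integer $a=a(n)$ such that $|mK_X|$ is birational for every $m\geq a$ and every smooth projective $n$-fold $X$ of general type.
\end{thm}

We fix $n$ and $a$ for the rest of the paper.

\begin{defn}[Fibred models]\label{defn: model}
Let $X$ be a smooth projective $n$-fold of general type, $v:=\vol(X)$, and $X^{\mathrm{can}}$ its canonical model \cite{BCHM10}. A \emph{fibred model} of $X$ consists of a resolution $\pi\colon Y\to X^{\mathrm{can}}$, on which the moving part $H$ of $|aK_Y|$ is free, and a surjective morphism $f\colon Y\to B$ with connected fibres. Here $Y$ and $B$ are smooth and projective. We write
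$$K_Y=Q+N,\qquad Q:=\pi^*K_{X^{\mathrm{can}}}.$$
Then $Q$ is nef, $Q^n=v$, $N\geq 0$, and every member of $|kK_Y|$ is $\geq kN$. In particular $H\preceq aQ$.

Choose a countable algebraically closed field $k_0\subset\mathbb C$ over which these data are defined. A closed point of a variety defined over $k_0$ is \emph{generic} if it lies in no proper subvariety defined over $k_0$. We let $F$ be the fibre over a generic point of $B$, and put
$$b:=\dim B,\qquad e:=n-b,\qquad d:=Q^e\cdot F.$$
We call $d$ the \emph{degree} of the model. Both $b=0$ and $e=0$ are allowed.
\end{defn}

\begin{defn}[Flags]\label{defn: flag}
A \emph{flag} of length $r$ on a smooth projective variety $Y$ is a chain $Y=Y_0\supset Y_1\supset\dots\supset Y_r$ of smooth subvarieties, each a prime divisor in the previous one. For an effective $\Qq$-divisor $D=D_0$, put
$$\nu_i(D):=\mult_{Y_i}D_{i-1},\qquad D_i:=(D_{i-1}-\nu_i(D)Y_i)|_{Y_i},\qquad \nu:=(\nu_1,\dots,\nu_r).$$
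For a big $\Qq$-divisor $L$, let $\Delta(L)\subset\Rr^r$ be the closure of $\nu(|L|_\Qq)$. Since $\nu$ is additive, $\Delta(L)$ is convex, each of its rational interior points lies in $\nu(|L|_\Qq)$, and $\Delta(L)+\Delta(L')\subset\Delta(L+L')$.

Suppose that $L$ is integral and $\alpha\in\Zz^r$. Subtracting $\alpha_iY_i$ and restricting to $Y_i$, for $i=1,\dots,r$ in turn, gives a line bundle $L_\alpha$ on $Y_r$. A section $s$ of $L$ with $\nu(s)=\alpha$ has a \emph{leading coefficient} in $H^0(Y_r,L_\alpha)$. Together with $0$, these coefficients form a vector space $W_\alpha(L)$. By filtering and by adjunction,
$$h^0(Y,L)=\sum_\alpha\dim W_\alpha(L),\qquad (K_Y+L)_{\alpha-\one}=K_{Y_r}+L_\alpha.$$
If $r=0$, then $\Delta(L)$ is a point, which is its own interior and has volume $1$.
\end{defn}

\begin{thm}[{\cite[Theorem A]{LM09}, \cite{KK12}}]\label{thm: okounkov}
If $r=\dim Y$ and $L$ is a big $\Qq$-divisor, then $\Delta(L)$ is a convex body of volume $\vol(L)/r!$.
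\end{thm}

\begin{lem}\label{lem: bezout}
Let $Q$ be a nef $\Qq$-divisor on a smooth projective variety, $V$ a subvariety, and $G_1,\dots,G_l\in|Q|_\Qq$. Let $Z$ be an irreducible component of $V\cap G_1\cap\dots\cap G_l$ of codimension $l$ in $V$. Then
$$Q^{\dim V}\cdot V\geq (Q^{\dim Z}\cdot Z)\prod_{i=1}^l\mult_ZG_i.$$
\end{lem}
\begin{proof}
Intersect with the $G_i$ one at a time, and discard at each step the components that do not contain $Z$. Each intersection is proper, and discarding does not raise the $Q$-degree. The final coefficient of $Z$ is at least $\prod\mult_ZG_i$ by \cite[Section 12.4]{Ful98}.
\end{proof}

\section{Adjoint linear systems along flags}

\subsection{Counting lattice points}

\begin{lem}\label{lem: lattice}
Let $\Delta\subset\Rr^b$ be a convex body that contains a translate of $[0,s]^b$, and let $t>1/s$. Then
$$(t-1/s)^b\vol\Delta\leq\#(\Int(t\Delta)\cap\Zz^b)\leq\#(t\Delta\cap\Zz^b)\leq(t+1/s)^b\vol\Delta.$$
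\end{lem}
\begin{proof}
The cubes $u+[0,1]^b$, for $u\in t\Delta\cap\Zz^b$, do not overlap and lie in one translate of $(t+1/s)\Delta$. For the first inequality, take a translate $\Delta'$ of $(t-1/s)\Delta$ with $\Delta'+[0,1]^b\subset t\Delta$. Rounding up sends $\Int\Delta'$ into $\Int(t\Delta)\cap\Zz^b$, and its fibres have volume at most $1$.
\end{proof}

\begin{lem}[cf. \cite{GT06}]\label{lem: doubling}
Let $l_1,\dots,l_n\geq 1$ and $\Gamma\subset\Zz^n\cap\prod[0,l_i]$. Then
$$\#(\Gamma+\Gamma)\geq 2^n\#\Gamma-n4^{n-1}\frac{l_1\cdots l_n}{\min l_i}.$$
\end{lem}
\begin{proof}
Fix a coordinate axis. On each line parallel to it, replace the points of $\Gamma$ by the same number of points with coordinates $0,1,2,\dots$. This does not increase $\#(\Gamma+\Gamma)$, because $\#(I+J)\geq\#I+\#J-1$ for finite non-empty $I,J\subset\Zz$. After finitely many such operations $\Gamma$ is downward closed in $\Zz_{\geq0}^n$, and then so is $\Gamma+\Gamma$.

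The $2^n\#\Gamma$ points $2u+\delta$, with $u\in\Gamma$ and $\delta\in\{0,1\}^n$, are distinct. Those with no zero coordinate lie in $\Gamma+\Gamma+\one$. The number of the others is at most $\sum_i\prod_{j\neq i}(2l_j+2)$.
\end{proof}

\begin{lem}\label{lem: upper}
Let $V$ be a smooth projective variety of dimension $l\geq1$, $A$ a free and big divisor on $V$, and $M$ a nef $\Qq$-divisor. Then $h^0(V,\lfloor M\rfloor)\leq(M+lA)^l/l!$.
\end{lem}
\begin{proof}
Cut out a flag of length $l$ by general members of $|A|$, taking one point of the last intersection. Then $\Delta(A)$ contains $0$ and the standard basis vectors, so $\Delta(lA)\supset[0,1]^l$. Therefore $\Delta(M+lA)$ contains $h^0(\lfloor M\rfloor)$ unit cubes that do not overlap. Now apply Theorem \ref{thm: okounkov}.
\end{proof}

\subsection{Lifting of leading coefficients}
The next statement iterates the usual extension argument with adjoint ideals (cf. \cite[Section 9.3.E]{Laz04}).

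\begin{prop}\label{prop: lift}
Let $L$ be a big integral divisor on a smooth projective variety $Y$ with a flag of length $r$. Let $\alpha\in\Zz^r\cap\Int\Delta(L)$, and let $D\in|L|_\Qq$ satisfy $\nu(D)=\alpha$. Then
$$H^0\big(Y_r,(K_{Y_r}+L_\alpha)\otimes\Jj(D_r)\big)\subset W_{\alpha-\one}(K_Y+L).$$
In particular, if $r=\dim Y$, then $K_Y+L$ has a section $s$ with $\nu(s)=\alpha-\one$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We prove a version that is suited to induction.

\begin{claim}\label{claim: lift}
Let $L$ be an integral divisor, $A$ an ample $\Qq$-divisor, and $\mathcal D\subset|L-A|_\Qq$ a set closed under rational convex combinations. Let $D\in\mathcal D$, and assume that $\alpha=\nu(D)$ is an integral interior point of the closure of $\nu(\mathcal D)$. Then every non-zero section of $(K_{Y_r}+L_\alpha)\otimes\Jj(D_r)$ is the leading coefficient of a section $s$ of $(K_Y+L)\otimes\Jj(D')$, with $\nu(s)=\alpha-\one$ and $D'\in\mathcal D$.
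\end{claim}

There is nothing to prove if $r=0$. Let $r\geq 1$ and $S:=Y_1$. The set
$$\{(G-\alpha_1S)|_S\mid G\in\mathcal D,\ \nu_1(G)=\alpha_1\}$$
satisfies the hypotheses on $S$ for the point $(\alpha_2,\dots,\alpha_r)$. By induction, the given section comes from a section $s_1$ of
$$(K_S+(L-\alpha_1S)|_S)\otimes\Jj(G'|_S),$$
where $G=\alpha_1S+G'\in\mathcal D$ and $S$ is not a component of $G'$.

Choose $G^-\in\mathcal D$ with $\nu_1(G^-)<\alpha_1$. Let $\mu\colon Z\to Y$ be a log resolution of $G+G^-$ and $\tilde S$ the strict transform of $S$. Put
$$R:=K_Z+\mu^*L-\lfloor\mu^*G\rfloor\sim_\Qq K_Z+\mu^*A+\{\mu^*G'\}.$$
Kawamata--Viehweg vanishing gives $H^1(Z,R)=0$. The section $s_1$ is a section of $(R+\tilde S)|_{\tilde S}$, so it lifts to a section $s$ of $R+\tilde S$. For small rational $\delta>0$, the divisor $D':=(1-\delta)G+\delta G^-$ satisfies $\lfloor\mu^*D'\rfloor\leq\lfloor\mu^*G\rfloor-\tilde S$. Hence $s$ is a section of $(K_Y+L)\otimes\Jj(D')$. It has order $\alpha_1-1$ along $S$, with coefficient $s_1$. This proves the claim.

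\medskip
\noindent\textbf{Step 2}. Write $L\sim_\Qq A_0+G$ with $A_0$ ample and $G\geq0$. Since $\Delta(L-\eta A_0)\supset(1-\eta)\Delta(L)+\eta\nu(G)$, we have $\alpha\in\Int\Delta(L-A)$ for $A:=\eta A_0$ and small rational $\eta>0$. Choose $D^*\in|L-A|_\Qq$ with $\nu(D^*)=\alpha$. For small rational $\delta>0$,
$$\alpha\in\Int\Delta(L-\delta A)\qquad\text{and}\qquad\Jj((1-\delta)D_r+\delta D_r^*)\supset\Jj(D_r).$$
We conclude by applying Claim \ref{claim: lift} to $(1-\delta)D+\delta D^*\in\mathcal D:=|L-\delta A|_\Qq$.
\end{proof}

\subsection{Varieties of bounded degree}
The constant below does not depend on the denominators of $M$.

\begin{prop}\label{prop: bounded}
Given an integer $e\geq1$ and a real number $d_0>0$, there is a constant $C$ with the following property. Assume that
\begin{itemize}
\item $F$ is a smooth projective variety of dimension $e$,
\item $Q$ is a nef $\Qq$-divisor on $F$ with $Q^e\leq d_0$ and $Q\preceq K_F$,
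\item $H\preceq aQ$ is a free divisor that defines a birational morphism, and
\item $M$ is a nef $\Qq$-divisor with $M\preceq mQ$, where $m\geq1$.
\end{itemize}
Put $\gamma(M):=h^0(K_F+\lceil M\rceil)-h^0(\lfloor M\rfloor)$. Then:
\begin{enumerate}
\item $h^0(\lfloor M\rfloor)\leq Cm^e$.
\item $\gamma(M)\geq-Cm^{e-1}$.
\item If $\eta\in(0,1]$ is rational, $\eta m\geq C$ and $\eta mH\preceq M$, then
$$\gamma(M)\geq\frac{(\eta m)^{e-1}}{a\,(e-1)!}-C\eta^{-1}m^{e-2}.$$
\end{enumerate}
\end{prop}
\begin{proof}
We enlarge $C$ as needed. If $e=1$, then $F$ has genus at least $2$, and (1) and (2) are clear. In (3) we have $h^0(K_F+\lceil M\rceil)>\deg\lceil M\rceil\geq h^0(\lceil M\rceil)$. From now on let $e\geq2$.

\medskip
\noindent\textbf{Step 1}. We choose a bounded model and prove (1) and (2).

The image of $F$ under $|H|$ has degree at most $a^ed_0$, so it lies in a bounded family. Stratify this family and resolve it. We obtain a resolution $F_0$ of the image, with hyperplane pullback $H_0$, and a very ample divisor $A$ on $F_0$, such that $A':=K_{F_0}+A$ is very ample and
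$$C_0H_0-2A'-eA\quad\text{is big}$$
for a uniform integer $C_0$.

Pulling back to a higher smooth model of $F$ preserves the hypotheses and $h^0(\lfloor M\rfloor)$, and it does not increase $h^0(K_F+\lceil M\rceil)$. So we may assume that $F\to F_0$ is a morphism. We keep the names $A$ and $A'$ for the pullbacks. Then
\begin{equation}\label{eq: A}
K_F\geq A'-A\qquad\text{and}\qquad H\preceq a(A'-A),
\end{equation}
where the second relation follows by pushing $H\preceq aK_F$ forward to $F_0$.

Intersection numbers of nef classes are monotone for $\preceq$. Hence an intersection number of $M$, $A$ and $A'$ with $i$ factors $M$ is at most $Cm^i$. Now (1) follows from Lemma \ref{lem: upper}. The same lemma on a general member of $|A|$ gives
\begin{equation}\label{eq: loss}
h^0(\lfloor M\rfloor-A)\geq h^0(\lfloor M\rfloor)-\frac{M^{e-1}\cdot A}{(e-1)!}-Cm^{e-2}.
\end{equation}
Let $S\in|A'|$ be general, and let $\rho$ be the rank of the restriction of $H^0(K_F+\lceil M\rceil)$ to $S$. By \eqref{eq: A},
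\begin{equation}\label{eq: gain}
h^0(K_F+\lceil M\rceil)\geq h^0(\lfloor M\rfloor-A)+\rho.
\end{equation}
This proves (2).

\medskip
\noindent\textbf{Step 2}. We bound $\rho$ from below under the assumptions of (3).

Put $\theta:=C_0/(\eta m)$, which we may assume to be less than $1$. Then $\theta M-2A'-eA$ is big, so it is $\Qq$-linearly equivalent to $A''+G$ with $A''$ ample and $G\geq0$. Thus
$$M\sim_\Qq M'+2A'+eA+G,\qquad\text{where } M':=(1-\theta)M+A''\text{ is ample}.$$
Take a general flag of length $e$ that starts with $S$ and continues with members of $|A|$. Its last point avoids the supports of $G$ and $M$.

Let $\Delta'$ be the body of $M'|_S$. By Serre vanishing, $\Delta(M')\supset\{0\}\times\Delta'$. Also $\Delta(2A')\supset[0,2]\times\{0\}$ and $\Delta(eA)\supset\{0\}\times[0,1]^{e-1}$. Therefore
$$\Delta(\lceil M\rceil)\supset[0,2]\times(\Delta'+[0,1]^{e-1}).$$
As in Lemma \ref{lem: lattice}, this set has at least $\vol\Delta'$ interior lattice points with first coordinate $1$. Proposition \ref{prop: lift} turns them into sections of $K_F+\lceil M\rceil$ whose restrictions to $S$ are linearly independent. Hence
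$$\rho\geq\vol\Delta'\geq(1-\theta)^{e-1}\frac{M^{e-1}\cdot A'}{(e-1)!}.$$
Together with \eqref{eq: loss} and \eqref{eq: gain}, this gives
$$\gamma(M)\geq\frac{M^{e-1}\cdot(A'-A)}{(e-1)!}-C\eta^{-1}m^{e-2}.$$
Finally, $aM^{e-1}\cdot(A'-A)\geq M^{e-1}\cdot H\geq(\eta m)^{e-1}$ by \eqref{eq: A}.
\end{proof}

\section{Fibred models}
In this section we use the notation of Definition \ref{defn: model}.

\subsection{Successive minima along a fibre}
When $F$ is a point, the following numbers are those of \cite{AI20}, where their product is compared with the volume.

\begin{defn}\label{defn: minima}
Let $f\colon Y\to B$ be a fibred model with $b\geq1$. For $t>0$, let $Z_t$ be the intersection of the supports of all $D\in|Q|_\Qq$ with $\mult_FD\geq t$. If there is no such $D$, let $Z_t:=Y$. For $1\leq i\leq b$, put
$$\epsilon_i:=\inf\{t>0\mid\text{some component of $Z_t$ containing $F$ has codimension $<i$}\}.$$
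The sets $Z_t$ increase with $t$, and $\infty>\epsilon_1\geq\dots\geq\epsilon_b\geq0$.

Let $\tilde Y$ be the blow-up of $Y$ along $F$, with exceptional divisor $\Pp^{b-1}\times F$. Choose a very general flag of linear subspaces $\Pp^{b-1}=\Lambda_1\supset\dots\supset\Lambda_b$, and put $Y_i:=\Lambda_i\times F$. This is a flag of length $b$ on $\tilde Y$, and $Y_b\cong F$. We evaluate $\nu$ on divisors of $Y$ by pulling them back to $\tilde Y$, and we put
$$\Delta:=\Delta(Q)=\Delta(K_Y)\subset\Rr^b.$$
The two bodies agree because $F$ is not contained in $N$. Note that $0\in\Delta$. If $b=0$, we take $\tilde Y=Y$ and the flag of length $0$.
\end{defn}

\begin{lem}[{cf. \cite[Proposition 2.3]{EKL95}}]\label{lem: diff}
Let $Z$ be a component of $Z_t$ that contains $F$. Then $\mult_ZD\geq\mult_FD-t$ for every $D\in|Q|_\Qq$.
\end{lem}
\begin{proof}
Write $F=f^{-1}(y)$ and $kD=\operatorname{div}(s)$ with $s\in V:=H^0(Y,kQ)$. We may assume that $j:=\mult_F s\geq kt$.

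The set $Z$ is defined over the algebraic closure of $k_0(y)$. So there are an \'etale map $T\to B$ from an affine variety and a subvariety $\mathcal Z\subset T\times Y$, both defined over $k_0$, such that $Z$ is the fibre of $\mathcal Z$ over a point $y'$ above $y$. Since $Z\supset F$, the variety $\mathcal Z$ dominates $Y$. After shrinking $T$, the sections with multiplicity at least $j$ along the fibres of $f$ form a trivial subbundle of $V\otimes\Oo_T$. By linearity we may assume that $s=\sigma(y')$, where $\sigma$ is a section of this subbundle defined over $k_0$.

Regard $\sigma$ as a section on $T\times Y$. It has multiplicity at least $j$ along $T\times_BY$. Let $\partial$ be a differential operator on $T$, defined over $k_0$, of order at most $j-kt$. Then $(\partial\sigma)(y')\in V$ has multiplicity at least $kt$ along $F$, so it vanishes on $Z$. As $y'$ is generic, $\partial\sigma$ vanishes on $\mathcal Z$.

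The map $\mathcal Z\to Y$ is generically smooth. Thus the tangent directions of $T$ span the normal space of $\mathcal Z$ at a general point. It follows that $\mult_{\mathcal Z}\sigma\geq j-kt$, and hence $\mult_Zs\geq j-kt$.
\end{proof}

\begin{prop}\label{prop: box}
Assume that $b\geq1$. Then:
\begin{enumerate}
\item $\Delta\subset[0,\epsilon_1]\times[0,\epsilon_b]\times[0,\epsilon_{b-1}]\times\dots\times[0,\epsilon_2]$.
\item $d\,\epsilon_1\cdots\epsilon_b\leq v\leq n!\,d\vol\Delta$.
\item $\Delta$ contains a translate of $[0,\kappa\epsilon_b]^b$, where $\kappa>0$ depends only on $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $D\in|Q|_\Qq$, $\nu_i:=\nu_i(D)$ and $\mu:=\nu_1=\mult_FD$. Clearly $\mu\leq\epsilon_1$. Fix $1\leq j\leq b-1$ and a rational number $t>\epsilon_{b-j+1}$. We show that $\nu_{j+1}\leq t$.

Let $x\in F$ be general, and let $G_i$ be the restriction of $D_i$ to $\Lambda_i\times\{x\}$. Then $G_i$ has degree $\mu-\nu_2-\dots-\nu_i$ and coefficient $\nu_{i+1}$ along $\Lambda_{i+1}$. In particular, we are done if $\mu\leq t$.

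Assume that $\mu>t$. Choose a component $Z\supset F$ of $Z_t$ of dimension at least $e+j$. Its strict transform meets $\Lambda_1\times\{x\}$ in a set that has a component $E_1$ of dimension at least $j-1$. By Lemma \ref{lem: diff}, $\mult_{E_1}G_1\geq\mu-t$.

Only countably many $Z$ occur, so the very general flag is in general position with respect to $E_1$. Thus we may choose components $E_i$ of $E_{i-1}\cap\Lambda_i$ for $2\leq i\leq j$, and $E_i\not\subset\Lambda_{i+1}$ for all $i\leq j$. Removing a multiple of $\Lambda_{i+1}$ does not change the multiplicity along $E_i$, and restriction does not lower multiplicities. Hence
$$\mu-t\leq\mult_{E_j}(G_j-\nu_{j+1}\Lambda_{j+1})\leq\deg(G_j-\nu_{j+1}\Lambda_{j+1})\leq\mu-\nu_{j+1}.$$

(2) Complete the flag by a flag on $Y_b\cong F$. The normal bundle of each $Y_i$ in $Y_{i-1}$ is trivial on $Y_b$, so $D_b\in|Q|_F|_\Qq$ for every $D\in|Q|_\Qq$. Thus the body of $Q$ for the complete flag lies in $\Delta\times\Delta(Q|_F)$. Theorem \ref{thm: okounkov} gives the second inequality. By (1), all $\epsilon_i$ are therefore positive.

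Let $0<t_i<\epsilon_i$. No subvariety of codimension $i-1$ containing $F$ lies in $Z_{t_i}$. So we can choose, in turn, divisors $D^{(1)},\dots,D^{(b)}\in|Q|_\Qq$ such that for every $i$
\begin{equation}\label{eq: chain}
\mult_FD^{(i)}\geq t_i,\quad\text{and}\quad D^{(1)}\cap\dots\cap D^{(i)}\text{ has codimension $i$ at a general point of $F$}.
\end{equation}
Lemma \ref{lem: bezout} gives $v\geq d\,t_1\cdots t_b$, and the first inequality follows.

(3) Rescale the box in (1) to the unit cube. By (2), $\Delta$ becomes a convex subset of volume at least $1/n!$. Such a subset contains a translate of $[0,\kappa]^b$ for a constant $\kappa>0$. Now undo the rescaling.
\end{proof}

\subsection{Enlarging the fibres}

\begin{lem}\label{lem: fibration}
Let $Z\subsetneq Y$ be a subvariety of dimension $l\geq1$ through a generic point of $Y$, and put $d':=Q^l\cdot Z$. Let $\Sigma(Z)$ be the intersection of the supports of all $D\in|Q|_\Qq$ with $\mult_ZD>a^{l-1}d'$. If $Z$ is a component of $\Sigma(Z)$, then $X$ has a fibred model of degree $d'$ with fibres of dimension $l$.
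\end{lem}
\begin{proof}
Let $T$ be the smallest subvariety of the Chow variety of $Y$ that is defined over $k_0$ and contains $[Z]$. Let $U\subset T\times Y$ be the component of the universal family that dominates $T$. Then $U$ dominates $Y$. It suffices to show that $U\to Y$ is birational, because we may then resolve $U\to T$.

Suppose that it is not. Then there are generic points $([Z'],x)$ and $([Z''],x)$ of $U$ with $Z'\neq Z''$. Both $Z'$ and $Z''$ are conjugate to $Z$ under $\operatorname{Aut}(\mathbb C/k_0)$. So they have degree $d'$, and $Z'$ is a component of $\Sigma(Z')$.

The set $\Sigma(Z')$ is defined over the algebraic closure of $k_0([Z'])$, and $x$ is generic in $Z'$ over this field. Hence $\Sigma(Z')=Z'$ near $x$. Thus there is $D\in|Q|_\Qq$ that does not contain $Z''$ and has $\mult_xD>a^{l-1}d'$.

The morphism given by $|H|$ is an embedding near $x$. So there are $G_1,\dots,G_{l-1}\in|Q|_\Qq$, each of multiplicity at least $1/a$ at $x$, such that $x$ is isolated in $Z''\cap D\cap G_1\cap\dots\cap G_{l-1}$. Lemma \ref{lem: bezout} gives $d'\geq a^{1-l}\mult_xD>d'$, which is absurd.
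\end{proof}

From now on we work with sequences of varieties, and we omit the index of the sequence. The word ``bounded'' and the symbol $o(\cdot)$ refer to this index.

\begin{prop}\label{prop: good model}
Every sequence of smooth projective $n$-folds of general type has a subsequence with fibred models such that
\begin{enumerate}
\item $b$ is constant and $d$ is bounded, and
\item either $b=0$ or $\epsilon_b\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The models with $f=\mathrm{id}$ satisfy (1). Among all subsequences and models that satisfy (1), choose one with $b$ minimal. Assume that $b\geq1$. After passing to a further subsequence, there is $0\leq l\leq b$ such that $\epsilon_1,\dots,\epsilon_l$ tend to infinity and the other $\epsilon_i$ are bounded. Suppose that $l<b$. By Proposition \ref{prop: box},
\begin{equation}\label{eq: v}
v/(\epsilon_1\cdots\epsilon_l)\ \text{ is bounded}.
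\end{equation}

\noindent\textbf{Case 1}. $l=0$. Then $v$ is bounded. The maps to a point satisfy (1), which contradicts the choice of $b$.

\medskip
\noindent\textbf{Case 2}. $l\geq1$. Fix a constant $t$ that is larger than $\epsilon_{l+1}$ along the whole sequence. We may assume that $\epsilon_l\geq6t$. Then $Z_t$ has a component $Z\supset F$ of codimension exactly $l$.

Choose $D^{(1)},\dots,D^{(l)}$ as in \eqref{eq: chain}, with $t_i=\epsilon_i/2$. Lemma \ref{lem: diff} gives $\mult_ZD^{(i)}\geq\epsilon_i/3$. So $Z$ is a component of $D^{(1)}\cap\dots\cap D^{(l)}$. By Lemma \ref{lem: bezout} and \eqref{eq: v}, the degree $Q^{n-l}\cdot Z$ is bounded. The multiplicities $\mult_ZD^{(i)}$ tend to infinity, so Lemma \ref{lem: fibration} applies to $Z$ for all but finitely many terms. We obtain models of bounded degree with bases of dimension $l<b$, again a contradiction.
\end{proof}

In the next two subsections we fix a sequence of models as in Proposition \ref{prop: good model}, and a sequence of integers $m\to\infty$. For every fixed $\lambda>0$, Lemma \ref{lem: lattice} and Proposition \ref{prop: box}(3) show that both $\lambda m\Delta$ and its interior contain
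\begin{equation}\label{eq: count}
\big((\lambda m)^b+o(m^{b-1})\big)\vol\Delta
\end{equation}
lattice points. This also holds when $b=0$. Let $L$ be the pullback of $mK_Y$ to $\tilde Y$. Then
$$\Delta(L)=m\Delta,\qquad h^0(L)=P_m,\qquad h^0(K_{\tilde Y}+L)=P_{m+1},\qquad L_\alpha\cong\Oo_F(mK_F).$$

\subsection{Fibres of positive dimension}

\begin{prop}\label{prop: positive}
If $e\geq1$, then $\liminf\,(P_{m+1}-P_m)/(vm^{n-1})>0$.
\end{prop}
\begin{proof}
The restrictions of $Q$ and $H$ to $F$ satisfy the hypotheses of Proposition \ref{prop: bounded} with a fixed $d_0$. So do their pullbacks to any higher smooth model of $F$. Let $C$ be the resulting constant. For a lattice point $\alpha\in\Int(m\Delta)$, put
$$\gamma_\alpha:=\dim W_{\alpha-\one}(K_{\tilde Y}+L)-\dim W_\alpha(L).$$

\noindent\textbf{Step 1}. We show that, for every fixed rational $\eta\in(0,1/a)$ and all large $m$,
\begin{align}
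\gamma_\alpha&\geq-Cm^{e-1}&&\text{for all }\alpha\in\Int(m\Delta),\label{eq: all}\\
\gamma_\alpha&\geq\frac{(\eta m)^{e-1}}{2a\,(e-1)!}&&\text{for all }\alpha\in\Int((1-a\eta)m\Delta).\label{eq: inner}
\end{align}

Let $j\geq2$ be sufficiently divisible. Then $W_{j\alpha}(jL)$ is a non-zero subspace of $H^0(jmK_F)$. Take a log resolution $p\colon F'\to F$ of the corresponding linear system, with fixed part $jN'$, and put
$$M:=p^*(mK_F)-N'.$$
Then $M$ is nef. Every member of $|jmK_Y|$ contains $jmN$, so $N'\geq mp^*(N|_F)$. Hence $M\preceq mp^*(Q|_F)$.

The $j$-th power of an element of $W_\alpha(L)$ lies in $W_{j\alpha}(jL)$. Thus $\dim W_\alpha(L)\leq h^0(\lfloor M\rfloor)$.

Next, lift a general element of $W_{j\alpha}(jL)$ to a section of $jL$, and let $jD$ be its divisor. Then $\nu(D)=\alpha$ and $\Jj(D_b)=p_*\Oo_{F'}(K_{F'/F}-\lfloor N'\rfloor)$. By Proposition \ref{prop: lift},
$$\dim W_{\alpha-\one}(K_{\tilde Y}+L)\geq h^0(K_{F'}+\lceil M\rceil).$$
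So $\gamma_\alpha\geq\gamma(M)$, and \eqref{eq: all} follows from Proposition \ref{prop: bounded}(2).

If $\alpha\in\Int((1-a\eta)m\Delta)$, then $j(1-a\eta)L$ has a section with $\nu=j\alpha$. Multiply it by products of $j\eta m$ sections of $aK_Y$ that do not vanish identically on $F$. The leading coefficients lie in $W_{j\alpha}(jL)$, and they span a system with moving part $j\eta mH|_F$. Hence $\eta m\,p^*(H|_F)\preceq M$. Now \eqref{eq: inner} follows from Proposition \ref{prop: bounded}(3).

\medskip
\noindent\textbf{Step 2}. We sum over $\alpha$. By Definition \ref{defn: flag},
$$P_{m+1}-P_m\geq\sum_{\alpha\in\Int(m\Delta)}\gamma_\alpha-\sum_{\alpha\in\partial(m\Delta)}\dim W_\alpha(L).$$
For every $\alpha$ we have $\dim W_\alpha(L)\leq h^0(\lfloor mQ|_F\rfloor)\leq Cm^e$. By \eqref{eq: count}, the second sum is $o(m^{n-1}\vol\Delta)$.

Fix a rational number $\eta\in(0,1/(2a))$. The dilates of $\Delta$ are nested because $0\in\Delta$. We split the first sum into three parts.
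\begin{itemize}
\item There are $(2^{-b}+o(1))m^b\vol\Delta$ lattice points in $\Int(\frac m2\Delta)$. By \eqref{eq: inner} with $1/(2a)$ in place of $\eta$, each contributes at least $c_1m^{e-1}$, where $c_1>0$ depends only on $n$.
\item The other lattice points of $\Int((1-a\eta)m\Delta)$ contribute non-negative amounts, by \eqref{eq: inner}.
\item At most $(ab\eta+o(1))m^b\vol\Delta$ lattice points remain. Each contributes at least $-Cm^{e-1}$, by \eqref{eq: all}.
\end{itemize}
Therefore
$$P_{m+1}-P_m\geq\big(2^{-b}c_1-Cab\eta-o(1)\big)m^{n-1}\vol\Delta.$$
Choose $\eta$ with $Cab\eta<2^{-b}c_1$. The proposition follows, because $\vol\Delta\geq v/(n!\,d)$ and $d$ is bounded.
\end{proof}

\subsection{Fibres of dimension zero}

\begin{prop}\label{prop: zero}
If $e=0$, then $\liminf\,(P_{m+1}-P_m)/(vm^{n-1})>0$.
\end{prop}
\begin{proof}
We write $x\approx y$ if $x-y=o(vm^{n-1})$. Suppose that the statement fails. After passing to a subsequence, $P_{m+1}\leq P_m+o(vm^{n-1})$.

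\medskip
\noindent\textbf{Step 1}. We estimate the number of products of $m$-canonical forms.

Here $b=n$, $d=1$ and $\vol\Delta=v/n!$. By \eqref{eq: count}, for each fixed positive integer $k$,
\begin{equation}\label{eq: Pkm}
P_{km}\leq\frac{(km)^nv}{n!}+o(vm^{n-1}).
\end{equation}
By Proposition \ref{prop: lift}, $P_{m+1}$ is at least the number of interior lattice points of $m\Delta$. So our assumption, \eqref{eq: count} and \eqref{eq: Pkm} give $P_m\approx m^nv/n!$.

Let $\Gamma\subset m\Delta$ be the set of values of $\nu$ on $|mK_Y|$, so that $\#\Gamma=P_m$. Let $\Gamma_k$ be the sum of $k$ copies of $\Gamma$. By Proposition \ref{prop: box}, $\Gamma_k$ lies in a box with sides $km\epsilon_i$, and $\epsilon_1\cdots\epsilon_n\leq v$. Since $\epsilon_n\to\infty$, repeated use of Lemma \ref{lem: doubling} gives
\begin{equation}\label{eq: Gamma}
\#\Gamma_k\geq\frac{(km)^nv}{n!}-o(vm^{n-1})\qquad\text{for }k=1,2,4,\dots,2^n.
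\end{equation}

\noindent\textbf{Step 2}. We determine a Hilbert polynomial up to $o(vm^{n-1})$.

Replace $Y$ by a higher smooth model on which $N$ has simple normal crossing support and the moving part $M$ of $|mK_Y|$ is free. We take $M$ to be $mK_Y$ minus the fixed part, so that $M\leq mQ$. We may assume that $m\geq\max\{a,2\}$. Put
$$G:=K_Y+\lceil(m-1)Q\rceil=mK_Y-\lfloor(m-1)N\rfloor.$$
Then $M\leq G\leq mK_Y$. By Riemann--Roch, $\Phi(k):=\chi(Y,G+(k-1)M)$ is a polynomial of the form
$$\Phi(k)=\frac{M^n}{n!}k^n+\frac{(G-M-\frac12K_Y)\cdot M^{n-1}}{(n-1)!}k^{n-1}+\cdots.$$
For $k\geq1$, Kawamata--Viehweg vanishing gives $\Phi(k)=h^0(G+(k-1)M)$. Hence
$$\#\Gamma_k\leq h^0(kM)\leq\Phi(k)\leq P_{km}.$$
By \eqref{eq: Pkm} and \eqref{eq: Gamma}, the polynomial $\Phi(k)-k^nm^nv/n!$ is $o(vm^{n-1})$ at $n+1$ fixed values of $k$. Its degree is at most $n$, so all of its coefficients are $o(vm^{n-1})$. Thus
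\begin{equation}\label{eq: coeff}
M^n\approx m^nv\qquad\text{and}\qquad(G-M)\cdot M^{n-1}\approx\tfrac12K_Y\cdot M^{n-1}.
\end{equation}
Since $mK_Y\geq M$, it follows that
\begin{equation}\label{eq: large}
(G-M)\cdot M^{n-1}\geq\big(\tfrac12-o(1)\big)vm^{n-1}.
\end{equation}

\noindent\textbf{Step 3}. We show that $(G-M)\cdot M^{n-1}\leq o(vm^{n-1})$.

Let $\phi$ be the birational morphism given by $|M|$. By Kawamata--Viehweg vanishing, $R^i\phi_*\Oo_Y(G)=0$ and $H^i(Y,G+(n-i)M)=0$ for $1\leq i\leq n$. So $\phi_*\Oo_Y(G+nM)$ is $0$-regular, and therefore globally generated.

Let $E$ be a prime divisor on $Y$ with $M^{n-1}\cdot E>0$. Then $\phi$ is finite over a general point of $\phi(E)$. So some $D\in|G+nM|$ does not contain $E$. The divisor
$$D+\big((n+1)mK_Y-G-nM\big)$$
is a member of $|(n+1)mK_Y|$, so it is $\geq(n+1)mN$. Consequently the coefficient of $E$ in $(n+1)mQ-G-nM$ is non-negative. This holds for every such $E$, and so
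$$(G+nM)\cdot M^{n-1}\leq(n+1)mQ\cdot M^{n-1}\leq(n+1)m^nv.$$
By \eqref{eq: coeff}, we get $(G-M)\cdot M^{n-1}\leq(n+1)(m^nv-M^n)\approx0$. This contradicts \eqref{eq: large}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that no $m_0$ and $c$ exist. Then there are smooth projective $n$-folds $X_i$ of general type and integers $m_i\geq i$ such that
$$P_{m_i+1}(X_i)-P_{m_i}(X_i)<\frac1i\vol(X_i)\,m_i^{n-1}.$$
Pass to a subsequence with fibred models as in Proposition \ref{prop: good model}. This contradicts Proposition \ref{prop: positive} if $e\geq1$, and Proposition \ref{prop: zero} if $e=0$.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Example-Theorem \ref{exthm: sharp}]
(1) We use the weighted hypersurfaces of Ballico--Pignatelli--Tasin \cite{BPT13}. Let $\Pp$ be the weighted projective space with $k+2$ weights equal to $k$ and $2k-1$ weights equal to $k+1$. Let $V\subset\Pp$ be the Fermat hypersurface of degree $3k(k+1)$. It is well formed and quasi-smooth, of dimension $3k-1$. The weights add up to $3k(k+1)-1$, so $K_V=\Oo_V(1)$.

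Transversally, the singularities of $V$ are $\frac1k(1,\dots,1)$ with $2k-1$ entries and $\frac1{k+1}(1,\dots,1)$ with $k+2$ entries. Both are terminal by the Reid--Tai criterion \cite{Rei87}. Let $X$ be a resolution of $V$. For $m<3k(k+1)$, the plurigenus $P_m(X)$ is the number of monomials of degree $m$. There are $2k-1$ monomials of degree $k+1$. There are none of degree $k+2$, since $k+2<2k$.

(2), (3) Let $R\to\Pp^1$ be a double cover branched at six points $p_1,\dots,p_6$, and let $E$ be an elliptic curve. Let $\Zz/2$ act on $R$ by the covering involution and on $E$ by a translation of order two. The diagonal action is free. Put $S:=(R\times E)/(\Zz/2)$ and $B:=\frac12\sum p_i$. Then
$$P_m(S)=\dim H^0(R,mK_R)^{\Zz/2}=h^0(\Pp^1,\lfloor m(K_{\Pp^1}+B)\rfloor).$$
For even $m\geq2$, this gives $P_m(S)=m+1$ and $P_{m+1}(S)=m-1$. The pair $(\Pp^1,B)$ proves (3), and $S\times E^{n-2}$ proves (2).
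\end{proof}

\end{document}
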